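\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}
\title{Complete pumping lemmas for tropical weighted automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove pumping lemmas for min-plus and max-plus automata, with natural or integer weights, that are both necessary and sufficient. A recognisable function can be defined by a $k$-ambiguous automaton if and only if pumping, in steps of a fixed size, always produces a minimum (respectively, a maximum) of at most $k$ affine functions. We also characterise the finitely-ambiguous, unambiguous and deterministic functions. The main tool is a rearrangement theorem for products of tropical matrices, which implies that every finitely generated periodic quotient of a semigroup of such matrices is finite. Finally, we show that polynomial ambiguity has no characterisation of this kind.
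\end{abstract}

\maketitle

\section{Introduction}

A weighted automaton (WA) over the min-plus or the max-plus semiring assigns to a word the optimal weight of an accepting run. What such automata can express, and what can be decided about them, depends heavily on their \emph{ambiguity}, the number of accepting runs on a word. Equivalence, for instance, is undecidable in general~\cite{Krob} and decidable when the ambiguity is bounded~\cite{HIJ}. It is therefore a basic problem to understand how much ambiguity a given function needs.

Chattopadhyay, Mazowiecki, Muscholl and Riveros~\cite{CMMR} approached this problem through pumping lemmas. They obtained short proofs that unambiguous, finitely-ambiguous, polynomially-ambiguous and unrestricted automata form a strict hierarchy. Their model was the theory of regular languages, where tools such as the Myhill--Nerode theorem determine exactly what is definable. Their lemmas, however, are necessary conditions only, and a function that satisfies them may still lie outside the class (Example~\ref{ex:sqrt}). This leaves open whether pumping can detect \emph{every} obstruction to low ambiguity. There is reason for doubt, since pumping speaks about words containing high powers, and there are arbitrarily long words containing none.

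In this paper we determine which levels of the hierarchy are captured by pumping. The main result (Theorem~\ref{thm:main}) says that a min-plus recognisable function $f$ is definable by a $k$-ambiguous automaton if and only if there is an $N$ such that all the maps
\[
(z_1,\dots,z_n)\ \longmapsto\ f\bigl(u_0\,v_1^{N(z_1+1)}\,u_1\cdots v_n^{N(z_n+1)}\,u_n\bigr)
\]
are minima of at most $k$ affine functions with coefficients in the semiring. We call these maps the \emph{profiles} of $f$. The theorem holds for every $k$, for natural and for integer weights, and dually for max-plus automata. Nothing is assumed about the ambiguity of the automaton that defines $f$.

We also show that $f$ is finitely-ambiguous exactly when, among sufficiently many loops on the same word, some two can pass iterations to each other without affecting the value (Theorem~\ref{thm:fa}). Unambiguity and determinism are characterised by identities with a single loop (Theorem~\ref{thm:unamb}). With a permutation condition in place of recognisability, we characterise the $k$-ambiguous functions among \emph{all} functions on words (Theorem~\ref{thm:all}). At the next level the method fails: a polynomially-ambiguous function can have exactly the same profiles as a recognisable function that is not polynomially-ambiguous, and as a function that is not recognisable at all (Theorem~\ref{thm:poly}).

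Words without powers are handled by a theorem on tropical matrices (Theorem~\ref{thm:rearr}): the factors of a long product can be reordered so that a high power appears and the product stays the same.

\emph{Related work.} For languages, a complete pumping lemma was found by Ehrenfeucht, Parikh and Rozenberg~\cite{EPR}. For tropical automata, equivalence to an unambiguous or a deterministic automaton was shown decidable for finitely-ambiguous inputs in~\cite{KLMP}, for polynomially-ambiguous inputs in~\cite{KL}, and for all inputs by Almagor, Arbel and Sheinvald~\cite{AAS1,AAS2}, who work with characterisations by gaps between runs. These results concern $k=1$. We know of no earlier converse to a tropical pumping lemma for $k\ge2$ or for finite ambiguity.

Over the field of rationals, Jecker, Mazowiecki and Purser~\cite{JMP} characterised unambiguity and determinism by pumping for polynomially-ambiguous inputs. Guttenberg, Lhote, Shirmohammadi and Worrell~\cite{GLSW2} recently extended this to all inputs, using a Burnside theorem for quotients of matrix semigroups~\cite{GLSW1}. Their work is the closest to ours. Theorem~\ref{thm:unamb} is the tropical counterpart of their identities, and we too rely on a Burnside-type statement, although their linear-algebraic proofs do not apply here. Also over fields, profiles with one loop are studied in~\cite{MPS}, and higher ambiguity is characterised arithmetically for invertible automata in~\cite{PS}. The Burnside problem for tropical matrix semigroups themselves was solved by Simon~\cite{Simon78} and Gaubert~\cite{Gaubert}. Corollary~\ref{cor:burnside} extends this, for integer entries, to all their quotients.

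\emph{Organization.} Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:matrices} proves the rearrangement theorem. Section~\ref{sec:fa} treats $k$-ambiguous and finitely-ambiguous functions, Section~\ref{sec:unamb} unambiguous and deterministic ones, and Section~\ref{sec:poly} polynomially-ambiguous ones. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\K$ is one of $\nat$, $-\nat$ and $\Z$, and we work in the semiring $(\K\cup\{\infty\},\min,+)$. Negating all weights turns a max-plus automaton over $\nat$ or $\Z$ into a min-plus automaton over $-\nat$ or $\Z$ with the same runs. Our statements therefore cover the max-plus semirings as well. The minimum of the empty set is $\infty$, and $e_i$ is the $i$-th unit vector.

\subsection{Weighted automata}
A WA is a tuple $\cA=(Q,\Sigma,\{M_a\}_{a\in\Sigma},I,F)$, where $Q$ and $\Sigma$ are finite, each $M_a$ is a $Q\times Q$ matrix, and $I,F$ are vectors over the semiring. Their finite entries are the weights of the transitions, the initial states and the final states. For $w=a_1\cdots a_n$ let $M_w$ be the min-plus product $M_{a_1}\cdots M_{a_n}$. The automaton defines the function $f(w)=I^t\cdot M_w\cdot F$, which is the least weight of an accepting run on $w$. Such functions are \emph{recognisable}.

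The automaton is \emph{$k$-ambiguous} if every word has at most $k$ accepting runs, \emph{unambiguous} if this holds for $k=1$, and \emph{finitely-ambiguous} if it holds for some $k$. It is \emph{polynomially-ambiguous} if the number of accepting runs is bounded by a polynomial in the length of the word. It is \emph{deterministic} if it has at most one initial state and at most one transition for each source state and letter. We apply the same adjective to a function if some automaton of that kind, with weights in $\K$, defines it. We may assume that every state lies on an accepting run.

For any function $f$ on $\Sigma^*$, write $x\equiv_f y$ if $f(uxw)=f(uyw)$ for all words $u,w$. This is a congruence. If $\cA$ defines $f$, then $M_x=M_y$ implies $x\equiv_f y$.

\subsection{Finite monoids and idempotents}
The \emph{support} of a word $w$ is the Boolean matrix that marks the finite entries of $M_w$. Taking supports is a morphism into a finite monoid. An idempotent support $E$ is a transitive relation on $Q$. A state $q$ is \emph{recurrent} if $E(q,q)=1$. The recurrent states split into \emph{classes}, with $p,q$ in the same class when $E(p,q)=E(q,p)=1$. For classes $C,D$ we write $C\to D$ if $E(p,q)=1$ for $p\in C$ and $q\in D$.

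An \emph{$E$-path} is a sequence $q_0,\dots,q_m$ with $E(q_{i-1},q_i)=1$ for all $i$. It visits each non-recurrent state at most once, and it never returns to a class that it has left. If $b_1,\dots,b_m$ have support $E$, the weight of the path over these words is $\sum_i M_{b_i}(q_{i-1},q_i)$, and $M_{b_1\cdots b_m}(p,q)$ is the least weight of a path from $p$ to $q$.

The next lemma is a form of the criterion of Weber and Seidl~\cite{WS}.

\begin{lem}\label{lem:ws}
Let $E$ be an idempotent support in a finitely-ambiguous WA. On every $E$-path $q_0,\dots,q_m$ with $m\ge2|Q|$, the states $q_{|Q|},\dots,q_{m-|Q|}$ are equal and recurrent.
\end{lem}
\begin{proof}
Let $y$ have support $E$. If the path contained distinct recurrent states $r$ and $r'$, in this order, then $y^j$ would have at least $j$ runs from $r$ to $r'$ for every $j$. So the path contains only one recurrent state. Its visits are consecutive, because any state between two of them is recurrent. Fewer than $|Q|$ positions remain.
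\end{proof}

We also use Simon's factorisation forest theorem~\cite{Simon90}. For every morphism $\varphi$ from a free semigroup $T^+$ to a finite semigroup, there is a bound $H$ such that every word of $T^+$ has a \emph{factorisation tree} of height at most $H$. The leaves of such a tree are letters and each inner node is the concatenation of its children. An inner node either has two children, or all its children have the same idempotent image under $\varphi$.

\subsection{Schemes and profiles}
A \emph{scheme} is an expression
\[
\sigma=u_0\,\ul{v_1}\,u_1\cdots\ul{v_n}\,u_n\qquad(n\ge0),
\]
where the \emph{constants} $u_i$ are words and the \emph{loops} $v_i$ are non-empty words. (These are the pumping representations of~\cite{CMMR}.) Given an \emph{exponent} $N\ge1$ and $z\in\nat^n$, put
\[
\sigma(z)=u_0\,v_1^{N(z_1+1)}\,u_1\cdots v_n^{N(z_n+1)}\,u_n .
\]
The map $P(z)=f(\sigma(z))$ is the \emph{$N$-profile} of $f$ on $\sigma$. A \emph{term} is a function $z\mapsto d+s_1z_1+\dots+s_nz_n$ whose constant $d$ and \emph{slopes} $s_i$ lie in $\K$.

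The following lemma comes from the familiar analysis of tropical matrix powers by cycles of least mean weight (see e.g.~\cite{AJM}).

\begin{lem}\label{lem:poly}
Let $\cA$ be a WA, let $N_0=|Q|^2\cdot|Q|!$, and let $N$ be a multiple of $N_0$. Every function $z\mapsto M_{v^{N(z+1)}}(p,q)$, and every $N$-profile of the function defined by $\cA$, is a minimum of finitely many terms. In particular, it is finite everywhere or nowhere, and $v^N$ has idempotent support.
\end{lem}
\begin{proof}
A profile is a finite minimum of sums of constants and functions of the first kind, so it suffices to treat those. View $M_v$ as a weighted graph. Take a walk $\pi$ of length $N$ from $p$ to $q$ and a simple cycle $\gamma$ that meets it. The term $\wt(\pi)+z\,(N/|\gamma|)\wt(\gamma)$ is the weight of a walk of length $N(z+1)$ from $p$ to $q$. We show that for each $z$ one of these terms is optimal.

Take an optimal walk of length $N(z+1)$. Among the simple cycles that meet it, let $\gamma$ have least mean weight, and mark one visit of the walk to $\gamma$. Put $r=|Q|!$. A walk of length at least $N+r$ contains $|Q|r$ edge-disjoint segments of length $|Q|$ that do not have the mark in their interior. Each contains a simple cycle, so $r$ of these cycles have a common length $\ell$. Deleting $r/\ell$ of them shortens the walk by $r$ and keeps the mark. Repeat until a walk $\pi$ of length $N$ remains. No deleted cycle has smaller mean than $\gamma$, so the term of $(\pi,\gamma)$ is optimal at $z$.
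\end{proof}

\section{Products of tropical matrices}\label{sec:matrices}

In this section $\{M_a\}_{a\in\Sigma}$ is any finite family of $Q\times Q$ matrices over $\Z\cup\{\infty\}$. A set of words is \emph{factorial} if it contains all factors of its members.

\begin{thm}[Rearrangement theorem]\label{thm:rearr}
Let $W\subseteq\Sigma^*$ be infinite and factorial. There is a non-empty word $v$ such that, for every $r\ge1$, the letters of some $w\in W$ can be permuted into a word $w'$ that contains $v^r$ and satisfies $M_{w'}=M_w$.
\end{thm}

We first draw two consequences. Say that a function $f$ on $\Sigma^*$ has the \emph{power property} if for every $r$ there is an $L$ such that each word of length $L$ is $\equiv_f$-equivalent to a word of length $L$ containing the $r$-th power of a non-empty word.

\begin{cor}\label{cor:power}
Every recognisable function has the power property.
\end{cor}
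\begin{proof}
Fix $r$. Let $W$ consist of the words that cannot be permuted, without changing their matrix, into a word containing a non-empty $r$-th power. This set is factorial, so it is finite by Theorem~\ref{thm:rearr}.
\end{proof}

A semigroup is \emph{periodic} if each element has finitely many distinct powers.

\begin{cor}\label{cor:burnside}
If a finitely generated periodic semigroup is a homomorphic image of a semigroup of min-plus matrices over $\Z\cup\{\infty\}$, then it is finite.
\end{cor}
\begin{proof}
Let the $M_a$ be preimages of the generators. Let $W$ consist of the empty word and all shortest non-empty representatives of elements of the image. This set is factorial. If it is infinite, take $v$ from Theorem~\ref{thm:rearr} and choose $r$ so that $v^r$ represents the same element as a smaller positive power of $v$. The resulting $w\in W$ is then not a shortest representative.
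\end{proof}

Over the field of rationals both corollaries fail, because free semigroups embed into semigroups of rational matrices.

To prove Theorem~\ref{thm:rearr}, we group letters into blocks so that weights inside each class are additive. We then find a place where a path gains nothing by changing class, apart from effects that a finite monoid can record, and we permute the blocks there.

A set of words is \emph{uniformly recurrent} if it is infinite and factorial, and each of its members is a factor of all its sufficiently long members. Every infinite factorial set over a finite alphabet has such a subset. Indeed, go through all words $u$ in turn, and discard the words containing $u$ whenever infinitely many words remain. Some word of each length survives the whole process, and the survivors are as required. If $R$ is uniformly recurrent and $u\in R$ is non-empty, then every word of $R$ can be written as
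\begin{equation}\label{eq:return}
s_0\,u\,s_1\,u\cdots u\,s_m\qquad(m\ge0),
\end{equation}
where the lengths of the $s_i$ are bounded in terms of $u$ and $R$.

Below, a finite set $T\subseteq\Sigma^+$ is also used as an alphabet, whose letters we call \emph{blocks}. We use the same symbol for a sequence of blocks and for its concatenation.

\begin{lem}\label{lem:blocks}
There are a finite set $T\subseteq\Sigma^+$ and a uniformly recurrent set $R\subseteq T^*$, all of whose members concatenate to words of $W$, with the following properties.
\begin{enumerate}
\item All blocks have the same idempotent support $E$.
\item For each class $C$ of $E$ there are a morphism $\lambda_C:T^*\to(\Z,+)$ and a matrix $Z_C\in\Z^{C\times C}$ such that $M_w(p,q)=\lambda_C(w)+Z_C(p,q)$ for all $w\in T^+$ and $p,q\in C$.
\item If $\lambda_D-\lambda_C$ is bounded from below on $R$, then $\lambda_D\ge\lambda_C$ on $T$.
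\end{enumerate}
\end{lem}
\begin{proof}
Call a finite set $T\subseteq\Sigma^+$ \emph{rich} if arbitrarily long sequences over $T$ concatenate to words of $W$. The set $\Sigma$ is rich.

We first observe that if $T$ is rich and $\varphi$ is a morphism from $T^+$ to a finite semigroup, then $\varphi$ maps some rich $T'\subseteq T^+$ to a single idempotent. Let $H$ be least such that infinitely many sequences with concatenation in $W$ have a factorisation tree of height at most $H$. As $W$ is factorial, the children of the roots of these trees come from a finite set. Hence the roots have unboundedly many children, and this remains true for the roots associated with one particular idempotent. Their children form $T'$.

Applied to the support morphism, the observation gives a rich set $T_0$ satisfying~(1). A path between two states of a class $C$ stays in $C$, so restricting $M_w$ to $C\times C$ is a morphism on $T_0^+$. All entries of this restriction are finite. They differ from one another by a bounded amount, since the endpoints of a path in $C$ can be changed by altering only its first and last steps. Thus, up to adding an integer to all entries, the restrictions form a finite semigroup.

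Apply the observation to the product of these semigroups over all classes. We get a rich set $T_1\subseteq T_0^+$ on which each restriction equals, up to an additive constant, a fixed matrix $Z$ with $Z\cdot Z=Z+c$ for some integer $c$. The matrix $Z_C=Z-c$ satisfies $Z_C\cdot Z_C=Z_C$, which gives~(2). Properties (1) and (2) pass to all rich subsets of $T_1^+$.

Among these subsets choose $T$ with the largest number of pairs $(C,D)$ such that $\lambda_D\ge\lambda_C$ on $T$. Choose a uniformly recurrent $R\subseteq T^*$ with concatenations in $W$. Suppose that $\psi=\lambda_D-\lambda_C$ is bounded from below on $R$, and let $u$ minimise $\psi$ among the non-empty words of $R$. If $usu\in R$, then $\psi(usu)\ge\psi(u)$, so $\psi(us)\ge0$. The words $us_i$ with $0<i<m$ that occur in~\eqref{eq:return} therefore form a rich subset of $T^+$ on which $\lambda_D\ge\lambda_C$. This subset also satisfies every inequality that holds on $T$. By the choice of $T$, we already have $\lambda_D\ge\lambda_C$ on $T$.
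\end{proof}

Fix $T$, $R$ and $E$ as in the lemma. For $x\in T^{\Z}$ write $x[i,j)=x_i\cdots x_{j-1}$. Given a morphism $\psi:T^*\to\Z$, the \emph{$\psi$-height} of position $j$ in $x$ is $\psi(x[0,j))$ if $j\ge0$, and $-\psi(x[j,0))$ if $j<0$. The next argument is in the spirit of the Gottschalk--Hedlund theorem~\cite{GH}.

\begin{lem}\label{lem:generic}
There is an $x\in T^{\Z}$, with all finite factors in $R$, whose $(\lambda_C-\lambda_D)$-heights are unbounded from below whenever $\lambda_C\ne\lambda_D$.
\end{lem}
\begin{proof}
We build $x$ by successive extensions. Suppose that a non-empty $u\in R$ has been placed on an interval containing $0$, and let $\psi=\lambda_C-\lambda_D\neq0$. By Lemma~\ref{lem:blocks}(3), $|\psi|$ is unbounded on $R$. By~\eqref{eq:return}, there are words $usu\in R$ with $|\psi(us)|$ as large as we like. If $\psi(us)$ is negative, extend $u$ to $usu$ on the right, and otherwise extend it to $usu$ on the left. This creates a position whose height is below any prescribed bound. We can also extend $u$ in both directions within $R$, by taking the middle one of three disjoint occurrences. Performing these steps in turn, for all $\psi$ and all bounds, yields $x$.
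\end{proof}

Call a pair of classes $C\to C'$ \emph{flat} if $\lambda_D\ge\lambda_C$ on $T$ for every class $D$ with $C\to D\to C'$.

\begin{lem}\label{lem:flat}
There is a morphism $\nu$ from $T^*$ to a finite monoid such that, for every flat pair $C\to C'$ and all $p\in C$ and $q\in C'$, the value $M_w(p,q)-\lambda_C(w)$ for $w\in T^+$ depends only on $\nu(w)$.
\end{lem}
\begin{proof}
Fix $C,C',p,q$. The \emph{reduced weight} of a path over $w$ is its weight minus $\lambda_C(w)$. Any segment of a path from $p$ to $q$ consists of at most $|Q|$ stretches inside classes $D$ with $C\to D\to C'$, and at most $|Q|$ further steps. By flatness and Lemma~\ref{lem:blocks}(2), its reduced weight is at least $-B$ for some constant $B$. Staying in $C$ until the last step shows that $M_w(p,q)-\lambda_C(w)\le B$, after enlarging $B$ if necessary.

Consequently all prefixes of an optimal path have reduced weight in $[-B,2B]$. A nondeterministic finite automaton can guess such a path and track this number. So $M_w(p,q)-\lambda_C(w)$ takes finitely many values, each on a regular set of words. Let $\nu$ recognise all these sets, for all choices of $C,C',p,q$.
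\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rearr}]
Take $x$ and $\nu$ from the last two lemmas. Every interval of $\nat$ longer than the size of the monoid contains positions $i<j$ with $\nu(x[0,i))=\nu(x[0,j))$. Hence there are an element $s$ and a word $v\in T^+$ such that $\nu(x[0,i))=\nu(x[0,j))=s$ and $x[i,j)=v$ for infinitely many disjoint intervals $[i,j)$.

Given $r$, choose $\ell$ so that $[0,\ell)$ contains $r$ of these intervals, and write
\[
x[0,\ell)=t_0\,v\,t_1\,v\cdots v\,t_r .
\]
Let $x'$ be obtained from $x$ by replacing this factor with $t_0v^rt_1\cdots t_r$. The replacement permutes blocks, so it preserves every $\lambda_C$. It also preserves the image under $\nu$, because $\nu(t_0)=s$ and $s\,\nu(v)=s\,\nu(t_i)=s$ for $0<i<r$. Both $x$ and $x'$ have the height property of Lemma~\ref{lem:generic}, and both contain every word of $R$ as a factor. It suffices to prove that
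\[
M_{x[-n,n)}=M_{x'[-n,n)}\qquad\text{for some } n\ge\ell .
\]

Suppose not. Then we can name the two sequences $\xi,\xi'$ and choose states $p,q$ so that
\begin{equation}\label{eq:strict}
M_{\xi[-n,n)}(p,q)<M_{\xi'[-n,n)}(p,q)
\end{equation}
for infinitely many $n$. For each such $n$ take an optimal path $\rho_n:[-n,n]\to Q$ from $p$ to $q$ over $\xi$. A subsequence converges pointwise to a path $\rho:\Z\to Q$. Every finite segment of $\rho$ is a segment of some $\rho_n$, so it is optimal between its endpoints. There are classes $C\to C'$ and $m_0\ge\ell$ such that $\rho(i)\in C$ for $i\le-m_0$ and $\rho(i)\in C'$ for $i\ge m_0$.

We claim that this pair is flat. Put $\Lambda_m=\lambda_C(\xi[-m,0))+\lambda_{C'}(\xi[0,m))$. By Lemma~\ref{lem:blocks}(2), the weight of $\rho$ on $[-m,m]$ is at least $\Lambda_m-O(1)$. Here and below, $O(1)$ is independent of $m$, $i$ and $j$. We compare $\rho$ with two kinds of paths that have the same endpoints.

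First, for a position $j$ and large $m$, move optimally inside $C$ until $j$, step to $C'$, and continue optimally inside $C'$. The weight is $\Lambda_m+h_j+O(1)$, where $h_j$ is the $(\lambda_C-\lambda_{C'})$-height of $j$ in $\xi$. Since $\rho$ is optimal, the heights $h_j$ are bounded from below. Hence $\lambda_C=\lambda_{C'}$.

Second, let $C\to D\to C'$ and $i<j$. For large $m$, move optimally inside $C$ until $i$, then inside $D$ until $j$, and then inside $C'$. As $\lambda_C=\lambda_{C'}$, the weight is
\[
\Lambda_m+(\lambda_D-\lambda_C)(\xi[i,j))+O(1).
\]
Thus $\lambda_D-\lambda_C$ is bounded from below on the factors of $\xi$, which include all of $R$. By Lemma~\ref{lem:blocks}(3), $\lambda_D\ge\lambda_C$ on $T$. This proves the claim.

The words $\xi[-m_0,m_0)$ and $\xi'[-m_0,m_0)$ have the same images under $\nu$ and $\lambda_C$. By Lemma~\ref{lem:flat}, their matrices agree at the entry $(\rho(-m_0),\rho(m_0))$. Take an $n$ satisfying~\eqref{eq:strict} for which $\rho_n$ agrees with $\rho$ on $[-m_0,m_0]$, and replace this part of $\rho_n$ by an optimal path over $\xi'[-m_0,m_0)$. The result is a path from $p$ to $q$ over $\xi'[-n,n)$ with the same weight as $\rho_n$. This contradicts~\eqref{eq:strict}.
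\end{proof}

\section{Finitely-ambiguous functions}\label{sec:fa}

We say that $f$ is \emph{$k$-affine} with exponent $N$ if every $N$-profile of $f$ is a minimum of at most $k$ terms.

Loops $i$ and $j$ of a scheme are \emph{interchangeable} in a profile $P$ if $P(z+e_i)=P(z+e_j)$ for all $z\in\nat^n$. This is an equivalence relation. We say that $f$ has the \emph{transfer property} with exponent $N$ if for every non-empty word $v$ there is a number $t(v)$ such that, in every $N$-profile of $f$, the loops equal to $v$ fall into at most $t(v)$ equivalence classes.

The $cN$-profile on a scheme is obtained from the $N$-profile by substituting $cz_i+c-1$ for each $z_i$. Hence both properties survive when the exponent is replaced by a multiple. When we do not mention the exponent, we mean that some exponent works.

\begin{thm}[Complete pumping lemma for $k$-ambiguous functions]\label{thm:main}
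Let $k\ge1$. A recognisable function is $k$-ambiguous if and only if it is $k$-affine.
\end{thm}

\begin{thm}[Complete pumping lemma for finitely-ambiguous functions]\label{thm:fa}
A recognisable function is finitely-ambiguous if and only if it has the transfer property.
\end{thm}

Recognisability can be replaced by a condition introduced for semigroups by Restivo and Reutenauer~\cite{RR}. A function $f$ has the \emph{permutation property} if there is an $m$ such that for all words $x_1,\dots,x_m$ some non-identity permutation $\tau$ satisfies $x_1\cdots x_m\equiv_f x_{\tau(1)}\cdots x_{\tau(m)}$.

\begin{thm}\label{thm:all}
An arbitrary function $f:\Sigma^*\to\K\cup\{\infty\}$ is $k$-ambiguous if and only if it is $k$-affine and has the transfer and permutation properties.
\end{thm}

We illustrate both directions before giving the proofs.

\begin{exa}\label{ex:sqrt}
For $w=b^{n_0}ab^{n_1}\cdots ab^{n_m}$ let $f(w)=\min(m,n_0,\dots,n_m)$. This function is recognisable over $\nat$: an automaton guesses which of these numbers to count. If any fixed set of disjoint factors of a word is pumped $i$ times, the value is eventually constant in $i$. So $f$ satisfies the pumping lemma for finite ambiguity in~\cite[Theorem~4.1]{CMMR}.

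Nevertheless $f$ is not finitely-ambiguous. Given $N$, take the scheme $\ul b\,a\,\ul b\cdots a\,\ul b$ with $m>N$ letters $a$. Its profile is $P(z)=\min(m,\,N+N\min_iz_i)$. A term that is everywhere at least $P$ has non-negative slopes and constant at least $N$. If it equals $P$ at $(1,\dots,1)-e_j$, then its constant is $N$ and only its $j$-th slope can be non-zero. It cannot do so for two values of $j$, since $P(1,\dots,1)>N$. Hence $P$ needs at least $m+1$ terms, and $m$ is arbitrary.
\end{exa}

\begin{exa}
Let $g_1,\dots,g_m$ be finitely-ambiguous, and let $f(w)=\Phi(g_1(w),\dots,g_m(w))$ for an arbitrary map $\Phi$. Loops that are interchangeable for every $g_i$ are interchangeable for $f$, so $f$ has the transfer property. By Theorem~\ref{thm:fa}, $f$ is finitely-ambiguous as soon as it is recognisable. This applies, for instance, to every expression built from finitely-ambiguous functions with $\min$, $\max$, sum and difference.
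\end{exa}

We begin with the necessity of the conditions.

\begin{lem}\label{lem:nec}
A $k$-ambiguous function is $k$-affine and has the permutation property.
\end{lem}
\begin{proof}
Take a $k$-ambiguous automaton, with $N_0$ as in Lemma~\ref{lem:poly}, and let $N=2|Q|N_0$. For a scheme $\sigma$ put $y_i=v_i^{N_0}$. Let $\rho$ be an accepting run on $\sigma(0)$, and let $r_i$ be its state in the middle of $v_i^N=y_i^{2|Q|}$. By Lemma~\ref{lem:ws}, $M_{y_i}(r_i,r_i)$ is finite. Inserting cycles shows that the term
\[
\ell_\rho(z)=\wt(\rho)+\sum_i2|Q|\,M_{y_i}(r_i,r_i)\,z_i
\]
is the weight of an accepting run on $\sigma(z)$. Conversely, by Lemma~\ref{lem:ws}, an accepting run on $\sigma(z)$ reads the middle $2|Q|z_i$ copies of each $y_i$ as cycles on a single state. Deleting them leaves an accepting run $\rho$ on $\sigma(0)$, and the original weight is at least $\ell_\rho(z)$. The profile is therefore the minimum of the at most $k$ terms $\ell_\rho$.

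By Ramsey's theorem, a sufficiently long sequence $x_1,\dots,x_m$ contains $2|Q|+2$ consecutive non-empty groups of words whose concatenations have the same idempotent support. By Lemma~\ref{lem:ws}, every path reads the two middle groups as cycles on one state. Swapping these two groups preserves the matrix.
\end{proof}

\begin{lem}\label{lem:transfer}
A recognisable $k$-affine function has the transfer property.
\end{lem}
\begin{proof}
We may assume that the exponent $N$ is a multiple of $N_0$. Fix $v$. The words $v^N$ and $v^{2N}$ have the same support, so corresponding finite entries of their matrices differ by at most some $B$. In a profile that is identically $\infty$ all loops are interchangeable. Every other profile $P$ is finite, and $|P(z+e_i)-P(z)|\le B$ for each loop $i$ equal to $v$.

Write $P$ as a minimum of at most $k$ terms. Consider one of them, $\ell$, and its slope $s_i$ at such a loop. If $\ell(z)=P(z)$ at some $z$ with $z_i\ge1$, then $P(z\pm e_i)\le P(z)\pm s_i$, so $|s_i|\le B$. If there is no such $z$, replace $s_i$ by $\infty$, with the convention $\infty\cdot0=0$. These replacements only increase the terms, and they leave each term unchanged wherever it was equal to $P$. So the minimum is still $P$.

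Now each loop equal to $v$ has one of at most $(2B+2)^k$ tuples of slopes, and loops with the same tuple are interchangeable.
\end{proof}

For the converse we construct an automaton that keeps a bounded scheme representing the prefix read so far.

\begin{prop}\label{prop:main}
Suppose that $f:\Sigma^*\to\K\cup\{\infty\}$ has the power property, and has the transfer property with exponent $N$. Then there is a finite set $\cS$ of schemes such that, for every $k$, if the $N$-profiles of $f$ on the schemes of $\cS$ are minima of at most $k$ terms, then $f$ is $k$-ambiguous.
\end{prop}
\begin{proof}
Take $L$ from the power property for $r=2N$. In this proof all schemes have loops of length at most $L$. In every profile the loops then fall into at most $t=\sum_{1\le|v|\le L}t(v)$ equivalence classes. The \emph{size} of a scheme $\sigma$ is the pair consisting of $|\sigma(0)|$ and its number of loops, ordered lexicographically. The following two operations decrease the size.

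\emph{Folding.} If a constant has length at least $L$, it is $\equiv_f$-equivalent to a word $sv^{2N}s'$ of the same length with $1\le|v|\le L$. Replace the constant by $s\,\ul v\,s'$. The new scheme $\sigma'$ satisfies $\sigma(z)\equiv_f\sigma'(z')$, where $z'$ extends $z$ with the value $1$ at the new loop. Moreover $|\sigma'(0)|=|\sigma(0)|-N|v|$.

\emph{Merging loop $i$ into loop $j\ne i$.} Replace $\ul{v_i}$ by the word $v_i^N$, which becomes part of a constant. Delete the coordinate $z_i$ and add its value to $z_j$. The new scheme and vector produce the word $\sigma(z-z_ie_i+z_ie_j)$. The length $|\sigma(0)|$ is unchanged and there is one loop fewer.

Let $\cS_m$ be the finite set of schemes with at most $m$ loops and all constants shorter than $L$. The transfer property lets us merge loops in a fixed context, but the pair to be merged may depend on that context. The two claims below remove this dependence.

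\smallskip\noindent\emph{Claim 1. If $x\not\equiv_f x'$, then $f(\alpha(y)\,x\,\beta(y'))\ne f(\alpha(y)\,x'\beta(y'))$ for some $\alpha,\beta\in\cS_{t^2}$ and some vectors $y,y'$.}

Without the restriction to $\cS_{t^2}$ such data exist, since words are schemes with no loops. Choose them so that the sum of the sizes of $\alpha$ and $\beta$ is least. Folding preserves both values, so all constants are shorter than $L$. Suppose that $\alpha$ has more than $t^2$ loops. For fixed $y'$, the two sides are profiles in the variable $y$, so two loops of $\alpha$ are interchangeable in both. Merging them preserves both values and contradicts minimality. The same argument applies to $\beta$.

\smallskip
Put $m=t^{\,|\cS_{t^2}|^2}$.

\smallskip\noindent\emph{Claim 2. A scheme $\sigma$ with more than $m$ loops has loops $i\ne j$ such that $\sigma(z+e_i)\equiv_f\sigma(z+e_j)$ for all $z$.}

For each pair $\alpha,\beta\in\cS_{t^2}$, the profile of $f$ on the concatenated scheme $\alpha\sigma\beta$ divides the loops of $\sigma$ into at most $t$ classes. By the pigeonhole principle, two loops $i,j$ of $\sigma$ are interchangeable for all these pairs. No context $\alpha(y),\beta(y')$ then distinguishes $\sigma(z+e_i)$ from $\sigma(z+e_j)$, and Claim~1 applies.

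\smallskip
Let $\cS=\cS_m$. For $\sigma\in\cS$ and $a\in\Sigma$, append $a$ to the last constant of $\sigma$. Then repeatedly fold a constant of length at least $L$, or merge a pair from Claim~2 if there are more than $m$ loops. The size decreases, so we reach a scheme $\sigma'\in\cS$. Fix one such sequence of operations for each pair $(\sigma,a)$. None of the operations depends on $z$, so
\begin{equation}\label{eq:update}
\sigma(z)\,a\ \equiv_f\ \sigma'(z'),\qquad\text{where}\quad z'_j=c_j+\sum_{i:\,\theta(i)=j}z_i .
\end{equation}
Here $\theta$ is a map from the loops of $\sigma$ to the loops of $\sigma'$, and $c$ is a vector of natural numbers. Both depend only on $\sigma$ and $a$. Start from the empty word, viewed as a scheme without loops, and apply~\eqref{eq:update} letter by letter. For every word $w$ this gives a scheme $\sigma_w\in\cS$ and a vector $z_w$ with $w\equiv_f\sigma_w(z_w)$.

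The updates~\eqref{eq:update} never duplicate a counter, as in the copyless cost register automata of~\cite{ADDRY}. We can therefore guess the slope by which each counter will finally be multiplied. Write the profile on each $\sigma\in\cS$ as a minimum of at most $k$ terms with distinct slope vectors. Let $G\subseteq\K$ be a finite non-empty set containing all slopes of these terms. Define a WA as follows.
\begin{itemize}
\item The states are the pairs $(\sigma,s)$, where $\sigma\in\cS$ and $s$ maps the loops of $\sigma$ to $G$.
\item The only initial state, of weight $0$, is the one given by the empty word.
\item For each instance of~\eqref{eq:update} and each state $(\sigma',s')$, there is an $a$-transition from $(\sigma,s'\circ\theta)$ to $(\sigma',s')$ of weight $\langle s',c\rangle=\sum_js'_jc_j$.
\item The state $(\sigma,s)$ is final, with weight $d$, if $d+\langle s,z\rangle$ is one of the terms chosen for $\sigma$.
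\end{itemize}
All weights lie in $\K$. In~\eqref{eq:update} we have $\langle s',z'\rangle=\langle s'\circ\theta,z\rangle+\langle s',c\rangle$. By induction on $w$, every run on $w$ from the initial state ends in a state $(\sigma_w,s)$, there is exactly one such run for each $s$, and its weight is $\langle s,z_w\rangle$. Hence $w$ has at most $k$ accepting runs, and their least weight is $f(\sigma_w(z_w))=f(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Lemma~\ref{lem:nec}. Conversely, a recognisable $k$-affine function has the power property by Corollary~\ref{cor:power} and the transfer property by Lemma~\ref{lem:transfer}. Pass to a common exponent and apply Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fa}]
Necessity follows from Lemmas~\ref{lem:nec} and~\ref{lem:transfer}. Conversely, take an exponent for the transfer property that is a multiple of $N_0$. By Corollary~\ref{cor:power}, Proposition~\ref{prop:main} provides a finite set $\cS$. By Lemma~\ref{lem:poly}, the finitely many profiles on $\cS$ are minima of at most $k$ terms for some $k$.
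\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Necessity again follows from Lemmas~\ref{lem:nec} and~\ref{lem:transfer}. By Proposition~\ref{prop:main}, it remains to derive the power property from the permutation property, say with constant $m$. We follow~\cite{RR}. Order the alphabet. Shirshov's theorem~\cite[Section~7.1]{Lothaire} states that for all $m$ and $r$ there is an $L$ such that each word of length $L$ contains either a non-empty $r$-th power, or a factor $x_1\cdots x_m$ that every non-identity permutation of the $x_i$ makes lexicographically smaller. Given a word of length $L$, take the lexicographically least equivalent word of that length. The permutation property excludes the second alternative for this word.
\end{proof}

\section{Unambiguous and deterministic functions}\label{sec:unamb}

At the bottom of the hierarchy it is enough to pump a single factor.

\begin{thm}[Complete pumping lemma for unambiguous and deterministic functions]\label{thm:unamb}
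Let $f$ be recognisable.
\begin{enumerate}
\item The function $f$ is unambiguous if and only if there is an $N\ge1$ such that, for all words $u,v,w$,
\[
f(uv^Nw)+f(uv^{3N}w)=2f(uv^{2N}w).
\]
\item The function $f$ is deterministic if and only if there is an $N\ge1$ such that, for all words $u,v$, some $c\in\K$ satisfies
\[
f(uv^{2N}w)=c+f(uv^Nw)\quad\text{for all words } w.
\]
\end{enumerate}
\end{thm}

\begin{exa}
Let $\K=\Z$. By Lemma~\ref{lem:poly}, every min-plus recognisable function satisfies the identity in~(1) with $\le$ in place of equality, whenever $N$ is a multiple of $N_0$. If $-f$ is min-plus recognisable too (with the value $\infty$ kept unchanged), the reverse inequality holds, so $f$ is unambiguous. For integer weights, this recovers the theorem of Lombardy and Mairesse~\cite{LM} on functions that are both min-plus and max-plus recognisable.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm:unamb}]
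(1) A $1$-affine function satisfies the identity. By Theorem~\ref{thm:main}, it suffices to prove the converse. The identity implies that $a_j=f(uv^{Nj}w)$ satisfies $a_j+a_{j+2}=2a_{j+1}$ for $j\ge1$. If some $a_j$ with $j\ge2$ is finite, then all $a_j$ with $j\ge1$ are finite and form an arithmetic progression.

Let $P$ be a $2NN_0$-profile that is not identically $\infty$. By Lemma~\ref{lem:poly}, it is the minimum of finitely many terms $\ell_1,\dots,\ell_m$. By the previous paragraph it is affine in each variable separately, so it is a polynomial. The polynomial $\prod_i(P-\ell_i)$ vanishes on $\nat^n$, and hence $P=\ell_i$ for some $i$.

(2) For a deterministic automaton take $N=|Q|!$. Either there is no run on $uv^N$, or the run reaches a state at which $v^N$ labels a cycle. Let $c$ be $0$ in the first case and the weight of the cycle in the second.

Conversely, take $L$ from Corollary~\ref{cor:power} for $r=2N$. The states of our automaton are the words shorter than $L$. The empty word is initial with weight $0$, and a state $x$ has final weight $f(x)$. If $|xa|<L$, the $a$-transition from $x$ leads to $xa$ and has weight $0$. Otherwise fix a word $uv^{2N}u'\equiv_f xa$ of length $L$ with $v$ non-empty. The transition then leads to $uv^Nu'$, and its weight is the constant $c$ for $u,v$. By induction, if reading $y$ leads to $x$ with weight $d$, then $f(yw)=d+f(xw)$ for all $w$. So the automaton defines $f$.
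\end{proof}

\section{Polynomially-ambiguous functions}\label{sec:poly}

Theorem~\ref{thm:main} reads the ambiguity of a recognisable function off its set of profiles, whenever that ambiguity is bounded. We now show that profiles determine neither polynomial ambiguity nor recognisability.

\begin{thm}\label{thm:poly}
There are three functions on a four-letter alphabet that have the same set of $N$-profiles for every $N\ge3$, such that the first is polynomially-ambiguous, the second is recognisable but not polynomially-ambiguous, and the third is not recognisable.
\end{thm}
\begin{proof}
Let $\Gamma=\{a,b,\#\}$ and $\Sigma=\Gamma\cup\{c\}$. Write each word as $w=c^{n_0}\gamma_1c^{n_1}\cdots\gamma_mc^{n_m}$ with $\gamma_i\in\Gamma$. For $h:\Gamma^*\to\nat$ define
\[
\gap(w)=\min_{1\le j\le m-2}(n_{j+1}-n_j),\qquad
\hat h(w)=|w|+\min\bigl(\gap(w),\,h(\gamma_1\cdots\gamma_m)\bigr).
\]
Call $h$ \emph{admissible} if $h(\Gamma^m)=\{0,\dots,\lfloor m/2\rfloor\}$ for every $m$.

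We claim that $\hat h$ and $\hat g$ have the same $N$-profiles whenever $h,g$ are admissible and $N\ge3$. Consider a scheme $\sigma$. If some loop contains a letter of $\Gamma$, then in each word $\sigma(z)$ two of the numbers $n_1,\dots,n_{m-1}$ are equal. So $\gap(\sigma(z))\le0$, and both profiles on $\sigma$ equal $|\sigma(z)|+\gap(\sigma(z))$. Otherwise all letters of $\Gamma$ lie in the constants, where they spell a fixed word $x$. Relabel them to spell a word $x'$ of the same length with $g(x')=h(x)$. The profile of $\hat g$ on the new scheme is the profile of $\hat h$ on $\sigma$. The claim follows by symmetry.

We use two admissible functions taken from~\cite{CMMR}:
\[
g(x)=\min(|x|_a,|x|_b),\qquad h(x_0\#\cdots\#x_r)=\sum_i g(x_i)\quad\text{for }x_i\in\{a,b\}^* .
\]
Both have automata with transition weights in $\{0,1\}$ and initial and final weights $0$, and the one for $g$ is $2$-ambiguous. By~\cite[Example~5.2]{CMMR}, $h$ is not polynomially-ambiguous over $\nat$. The same then holds over $\Z$. Indeed, in an integer automaton for $h$, let $\phi(q)$ be the least weight of a run from $q$ to acceptance, including the final weight. It exists because $h\ge0$. Replacing the weights by $I(q)+\phi(q)$, $M_\gamma(p,q)+\phi(q)-\phi(p)$ and $F(q)-\phi(q)$ makes them non-negative and preserves the weight of every accepting run.

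An automaton computes $|w|+\gap(w)$ by guessing $j$. It gives weight $0$ to the letters of $c^{n_j}$, weight $2$ to those of $c^{n_{j+1}}$, and weight $1$ to all others. It has at most $|w|$ accepting runs. Hence $\hat g$ is polynomially-ambiguous and $\hat h$ is recognisable, both with transition weights in $\{0,1,2\}$ and initial and final weights $0$.

Suppose that $\hat h$ is polynomially-ambiguous over $\Z$. Then so is $\hat h(w)-|w|$. Let $\cA$ be such an automaton for the latter function. By Lemma~\ref{lem:poly}, each function $z\mapsto M_{c^{N_0(z+1)}}(p,q)$ is either identically $\infty$ or equal to $s_{pq}z+d_{pq}$ for all large $z$. Put $Z(p,q)=d_{pq}$ if the second case holds with $s_{pq}=0$, and $Z(p,q)=\infty$ otherwise.

Fix $x=\gamma_1\cdots\gamma_m$. If $z_1$ and all the differences $z_{j+1}-z_j$ are large, then $\cA$ has the value $h(x)$ on
\[
\gamma_1c^{N_0(z_1+1)}\cdots\gamma_mc^{N_0(z_m+1)} .
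\]
On this region the value is a minimum of affine functions of $z$, one for each feasible choice of the states before and after the letters $\gamma_j$. Their slopes are numbers $s_{pq}$. Take a point $z$ whose neighbours $z\pm e_j$ also lie in the region. An affine function attaining the minimum at $z$ has all slopes zero, since otherwise it would fall below $h(x)$ at a neighbour. Therefore
\[
h(x)=I^t\cdot(M_{\gamma_1}Z)\cdots(M_{\gamma_m}Z)\cdot F .
\]
So the automaton with matrices $M_\gamma Z$ defines $h$. Its distinct accepting runs on $x$ give distinct accepting runs of $\cA$ on $\gamma_1c^{N_0}\cdots\gamma_mc^{N_0}$. It is thus polynomially-ambiguous, which is a contradiction.

There are uncountably many admissible functions $e$, and $\hat e$ determines $e$ through words with large gaps. So some $\hat e$ is not recognisable over $\Z$. The functions $\hat g,\hat h,\hat e$ prove the theorem for $\K=\nat$ and $\K=\Z$. For $\K=-\nat$, subtract $2|w|$ from all three. Their sets of profiles still agree, because the relabelling above preserves lengths.
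\end{proof}

\section{Conclusion}\label{sec:concl}

Among the min-plus and max-plus recognisable functions, each of the classes
\[
\text{deterministic}\ \subseteq\ \text{unambiguous}\ \subseteq\ 2\text{-ambiguous}\ \subseteq\ \cdots\ \subseteq\ \text{finitely-ambiguous}
\]
is characterised by a pumping lemma. Thus pumping witnesses every failure of a recognisable function to belong to one of them. For polynomial ambiguity, Theorem~\ref{thm:poly} shows that a characterisation must use more than the set of profiles, and finding one remains open. Our proofs do not bound the exponent $N$ in terms of the given automaton, so they do not by themselves yield decision procedures. They also use that the weights are integers, and we do not know whether Theorem~\ref{thm:main} holds for real weights.

\end{document}
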